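\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Multiple Dougall sums over finite fields]
{On multiple Dougall type summation formulas\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen's multidimensional version of Dougall's very-well-poised
${}_5H_5$ sum is shown to have an exact counterpart over every finite field
of odd characteristic. Gamma functions are replaced by Gauss sums, and the
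summation lattice by the semisimple classes of a finite symplectic group.
The evaluation lies one level above the Selberg character sum of Evans and
Anderson, at the level of the multivariable Wilson and Racah polynomials.
Finite field versions of Gustafson's symplectic sum and of Rains'
transformation between different dimensions are obtained as well. The proof
uses a $p$-adic transfer operator, whose trace is a character sum and whose
determinant is governed by the contiguous relations of the classical series.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the analogy, in any number of variables,
between Dougall's bilateral sum
\begin{subequations}
\begin{equation}\label{doug}
\sum_{x\in z+\Z}
\frac{\Gamma(1+2x)\,\Gamma(1-2x)}
     {\prod_{r=1}^4\Gamma(1+g_r+x)\,\Gamma(1+g_r-x)}
=\frac{\Gamma(1+g_1+g_2+g_3+g_4)}{\prod_{r<s}\Gamma(1+g_r+g_s)}
\end{equation}
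(with $2z\notin\Z$ and $\mathrm{Re}\,(1+g_1+\cdots+g_4)>0$) and the identity
\begin{equation}\label{gauss}
\frac12\sum_{\epsilon=\pm1}\frac1{q-\epsilon}\sum_{qx=\epsilon x}\
\prod_{r=1}^4G(g_r+x,\,g_r-x)
=-q\,\frac{\prod_{r<s}G(g_r+g_s)}{G(g_1+g_2+g_3+g_4)}
\end{equation}
\end{subequations}
(with $g_1+\cdots+g_4\neq0$). In \eqref{gauss} the $g_r$ are multiplicative
characters of the field $\F_q$, written additively, and $G$ denotes a product
of Gauss sums. The variable $x$ runs through the characters of the two kinds
of maximal tori in $SL_2(\F_q)$. (The notation is explained in the remark
that closes this introduction.)

Formula \eqref{doug} has two basic extensions to $n$ variables with
hyperoctahedral symmetry. One, with $2n+2$ parameters, is due to Gustafson
\cite{gus:mac}. The other is due to van Diejen \cite{die}. It retains the four
parameters $g_r$, contains a free coupling parameter $g$, and has the value
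\begin{equation}\label{vd}
\prod_{j=1}^n
\frac{\Gamma(1+g)\,\Gamma(1+(2n-j-1)g+g_1+g_2+g_3+g_4)}
     {\Gamma(1+jg)\prod_{r<s}\Gamma(1+(n-j)g+g_r+g_s)} .
\end{equation}
Its terminating form normalizes the multivariable Racah polynomials, and the
Selberg integral is one of its limits. We prove that both extensions persist
over finite fields, as exact identities valid for all characters outside an
explicit list.

The paper is arranged as follows. Section~\ref{sec2} states the analogues of
van Diejen's sum (Theorem~\ref{thm1}) and of Gustafson's sum
(Theorem~\ref{thm2}). Section~\ref{sec3} shows that the sums of Gustafson
type are the coefficients of a polynomial satisfying a Riemann hypothesis,
and deduces a transformation between sums of different dimensions
(Theorem~\ref{thm3}). Theorem~\ref{thm1} is reduced to Theorem~\ref{thm2} in
Section~\ref{sec4}, and the latter is proved in Section~\ref{sec5}. The
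$p$-adic estimates needed there are collected in an appendix.

The classical formulas have been carried over to elliptic gamma functions
\cite{rai}, and Gustafson's also to the gamma function of the complex field
\cite{der-man}. On the arithmetic side, the closest earlier results in
arbitrary dimension lie at the lower level of the Selberg integral. Its finite
field analogue was conjectured by Evans \cite{eva:id} and established by
Anderson \cite{and} and Evans \cite{eva:sel}. Denef and Loeser
\cite{den-loe} evaluated the analogue of the Macdonald--Mehta integral for
Coxeter groups. In one variable, Barnes' lemma was treated by
Helversen-Pasotto \cite{hel} and by Li and Soto-Andrade \cite{li-sot}, who
also made use of the nonsplit torus. Well-poised sums over the split torus
were studied by Greene \cite{gre} and McCarthy \cite{mcc}. Formula
\eqref{gauss} is close to this work, and our claim of novelty concerns $n>1$.
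Combining Gauss sums over all maximal tori of a reductive group is an idea
familiar from Braverman and Kazhdan \cite{bra-kaz}. To our knowledge, no
multidimensional sum of Dougall type has been evaluated over finite fields
before. We do not treat characteristic two, and we have no arithmetic version
of the basic or elliptic formulas.

\begin{remark}
Throughout, $q=p^f$ is a power of an odd prime. We identify
$\overline{\mathbb{Q}}_p$ with $\mathbb{C}$ and fix $\pi$ with
$\pi^{p-1}=-p$. Let $\psi$ be the additive character of $\F_p$ with
$\psi(1)\equiv1+\pi\pmod{\pi^2}$, and let $\omega$ be the Teichm\"uller
character of $\overline{\F}_p^{\,*}$. Multiplicative characters are labeled by
the group $\X=\Z_{(p)}/\Z$ of fractions with denominator prime to $p$, taken
modulo one.

Let $Q$ be a power of $p$, and let $M$ be a finite multiset in $\X$ with
$QM=M$. Then $M$ is a union of orbits under multiplication by $Q$. To an orbit
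with $k$ elements that contains $x$ we attach the Gauss sum
\[
-\sum_{u\in\F_{Q^k}^*}\omega(u)^{-(Q^k-1)x}\,
\psi(\mathrm{Tr}_{\F_{Q^k}/\F_p}u).
\]
The product of these sums over the orbits is denoted by $G_Q(M)$, and
$G=G_q$. Thus $G(0)=1$, and each nonzero element of $M$ contributes a factor
$q^{1/2}$ to $|G(M)|$.

Morita's function $\Gamma_p:\Z_p\to\Z_p^*$ is continuous, with
$\Gamma_p(0)=1$. The quotient $\Gamma_p(y+1)/\Gamma_p(y)$ equals $-y$ when $y$
is a unit and $-1$ otherwise. Moreover $\Gamma_p(y)\Gamma_p(1-y)=\pm1$, with a
sign depending only on $y$ modulo $p$. For $Q=p^\ell$ the Gross--Koblitz
formula \cite{gro-kob} reads
\begin{equation}\label{GK}
G_Q(M)=\pi^{(p-1)\sum_y\langle y\rangle}\prod_y\Gamma_p(\langle y\rangle),
\qquad y\in M\cup pM\cup\cdots\cup p^{\ell-1}M,
\end{equation}
where $\langle y\rangle\in[0,1)$ is the fractional part and unions are taken
with multiplicity. In particular
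\begin{equation}\label{HD}
G_{q^\nu}(M)=G(M\cup qM\cup\cdots\cup q^{\nu-1}M).
\end{equation}
Finally, $(y)_k=\Gamma(y+k)/\Gamma(y)$, $k\in\Z$, is the Pochhammer symbol,
viewed as a rational function of $y$.
\end{remark}

\section{Multiple analogues of Dougall's sum over a finite field}\label{sec2}
\begin{note}
The symbol $\delta$ always stands for $0$ or $\frac12$. The reader may take
$\delta=0$ in the statements. The other value is needed in the proof of
Theorem~\ref{thm1} whenever the coupling character is not a square.
\end{note}

\subsection{Notation}
Let $W$ be the group of signed permutations of $n$ coordinates. For $w\in W$
the set
\[
\X_{w,\delta}=\{\bx\in\X^n\mid q\bx+(\delta,\ldots,\delta)=w\bx\}
\]
has $\det(q-w)$ elements. The role of the lattice sum is played by the average
\begin{equation}\label{avg}
\E_{n,\delta}[\phi]=\frac1{|W|}\sum_{w\in W}\frac1{\det(q-w)}
\sum_{\bx\in\X_{w,\delta}}\phi(\bx),
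\end{equation}
with $\E_{0,\delta}[1]=1$. A multiset $\bg=\{g_1,\ldots,g_m\}$ in $\X$ is said
to be of \emph{type} $\delta$ if $q\bg=\bg+\delta$. Any $m$ characters of
$\F_q^*$ form a multiset of type $0$, but Frobenius is also allowed to permute
the parameters. We write $\sigma(\bg)=g_1+\cdots+g_m$ and
\begin{gather*}
\bg\pm\bx=\{g_r\pm x_j\mid 1\le r\le m,\ 1\le j\le n\},\qquad
\Lambda^2\bg=\{g_r+g_s\mid r<s\},\\
D(\bx)=\{\pm x_j\pm x_k\mid 1\le j<k\le n\},
\end{gather*}
where all choices of signs occur. If $\bg$ is of type $\delta$ and
$\bx\in\X_{w,\delta}$, these three multisets are stable under multiplication
by $q$. So is $\sigma(\bg)$ when $m$ is even. The constant in our formulas is
\begin{equation}\label{const}
c_{n,\delta}=(-1)^{n+\delta n(n+1)}\,q^{n^2}.
\end{equation}

\subsection{A van Diejen type sum}
The main result is the following evaluation. For $n=1$ and $\delta=0$ it
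reduces to \eqref{gauss}.

\begin{theorem}\label{thm1}
Let $g\in\X$ satisfy $qg=g$, and let $\bg=\{g_1,g_2,g_3,g_4\}$ be of type
$\delta$. Suppose that
\begin{equation}\label{cond}
jg\neq0\quad(2\le j\le n),\qquad
(2n-j-1)g+\sigma(\bg)\neq0\quad(1\le j\le n).
\end{equation}
Then
\begin{multline}\label{sum1}
\E_{n,\delta}\bigl[\,G(g+D(\bx))\;G(\bg\pm\bx)\,\bigr]\\
=c_{n,\delta}\prod_{j=1}^n
\frac{G(jg)\;G\bigl((n-j)g+\Lambda^2\bg\bigr)}
     {G(g)\;G\bigl((2n-j-1)g+\sigma(\bg)\bigr)} .
\end{multline}
The formula also holds for a multiset $\bg$ with three elements, provided that
the Gauss sums and the conditions involving $\sigma(\bg)$ are omitted.
\end{theorem}

Substituting $1/\Gamma(1+y)$ for $G(y)$ turns the product in \eqref{sum1} into
\eqref{vd}. The same substitution turns the summand into van Diejen's, except
for his factor $\prod_\alpha\Gamma(1+\alpha(\bx))$, with $\alpha$ running
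through the roots of $C_n$. The weights in \eqref{avg} take the place of that
factor.

\subsection{A sum over semisimple classes}
For $\delta=0$, the $W$-orbits of the points occurring in \eqref{avg}
correspond to the $q^n$ semisimple classes $s$ of $Sp_{2n}(\F_q)$. The
elements $w$ with $w\bx=q\bx$ form a coset of the Weyl group $W_s$ of the
centralizer $C(s)$. They label its rational maximal tori, whose orders are
$\det(q-w)$. The mass of $s$ is therefore $|W_s|^{-1}\sum_w\det(q-w)^{-1}$.
By Steinberg's theorem, $C(s)$ has $|C(s)|_p^2$ rational maximal tori
\cite[Section~3.4]{car}. Hence, for $W$-invariant $\phi$,
\[
\E_{n,0}[\phi]=\sum_s\frac{|C(s)|_p}{|C(s)|_{p'}}\,\phi(s).
\]
These weights are proportional to the degrees of the constituents of the
Gelfand--Graev representation of the dual group $SO_{2n+1}(\F_q)$
\cite[Chapter~8]{car}. So \eqref{sum1} is the mean, over the generic
representations of that group, of a product of Gauss sums attached to the
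second fundamental representation of $Sp_{2n}$ and to four copies of the
standard one. For generic parameters a typical term has modulus $q^{n^2+3n}$,
while the mean has modulus $q^{n^2+5n/2}$. The cancellation among the $q^n$
classes is thus exactly of square root size.

\subsection{A Gustafson type sum}
For a multiset $\bg$ of type $\delta$ with $m\ge1$ elements, put
\[
S_n(\bg)=\E_{n,\delta}\bigl[G(\bg\pm\bx)\bigr],\qquad
N=\lfloor(m-1)/2\rfloor .
\]

\begin{theorem}\label{thm2}
If $m$ is even, assume that $\sigma(\bg)\ne0$. Then $S_n(\bg)=0$ for all
$n>N$, and
\begin{equation}\label{sum2}
S_N(\bg)=
\begin{cases}
c_{N,\delta}\,G(\Lambda^2\bg)/G(\sigma(\bg))&\text{for } m=2N+2,\\[.5ex]
c_{N,\delta}\,G(\Lambda^2\bg)&\text{for } m=2N+1.
\end{cases}
\end{equation}
\end{theorem}

No further genericity is required. In particular, any of the sums $g_r+g_s$
may vanish, and this is essential in Section~\ref{sec4}.

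\begin{remark}
Take $q=3$ and $\bg=\{\frac12,0,0,0\}$. The averages over the split and the
nonsplit torus are $-15$ and $33$. Their mean is $9=-3\,G(\frac12)^2$, as
\eqref{sum2} predicts. The condition on $\sigma(\bg)$ cannot be dropped: for
$\bg=\{b,-b\}$ with $qb=b$ and $2b\ne0$, one finds $S_1(\bg)=q^2-q$.
\end{remark}

\section{Truncation: a polynomial generating function\\ and a transformation
between dimensions}\label{sec3}

\subsection{The generating function}
Consider a cycle of length $\nu$ of a signed permutation $w$. Let $\epsilon$
be the product of its signs and put $Q=q^\nu$. The coordinates of
$\bx\in\X_{w,\delta}$ along this cycle are determined by one of them, say $x$,
which runs through the $Q-\epsilon$ solutions of $Qx+\nu\delta=\epsilon x$. By
\eqref{HD} the cycle contributes the factor $G_Q(\bg\pm x)$ to
$G(\bg\pm\bx)$. Averaging over the signs gives
\begin{equation}\label{snu}
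s_\nu=\frac12\sum_{\epsilon=\pm1}\frac1{Q-\epsilon}
\sum_{Qx+\nu\delta=\epsilon x}G_Q(\bg\pm x).
\end{equation}
Averaging over the underlying permutation then yields
\begin{equation}\label{gen}
L(z):=\sum_{n\ge0}S_n(\bg)\,z^n=\exp\sum_{\nu\ge1}s_\nu\frac{z^\nu}{\nu}.
\end{equation}
Theorem~\ref{thm2} asserts that this series truncates to a polynomial of
degree $N$, and it gives the leading coefficient.

\subsection{A Rains type transformation}
The next formula corresponds to the $BC_n\leftrightarrow BC_m$ transformation
of \cite{rai}.

\begin{theorem}\label{thm3}
Let $\bg$ be of type $0$, with $g_r+g_s\neq0$ for all $r,s$ (including $r=s$),
and with $\sigma(\bg)\ne0$ if $m$ is even. Then all zeros of $L(z)$ have
modulus $q^{1/2-m}$, and for $0\le n\le N$
\begin{equation}\label{trans}
S_n(\bg)=q^{-(2m-1)(N-n)}\,S_N(\bg)\,S_{N-n}(-\bg),
\end{equation}
where $S_N(\bg)$ is the product \eqref{sum2}.
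\end{theorem}

\begin{proof}
By Theorem~\ref{thm2} we may write $L(z)=\prod_{i=1}^N(1-\alpha_iz)$, so that
$s_\nu=-\sum_i\alpha_i^\nu$. Formula \eqref{sum2} shows that
$\prod_i|\alpha_i|=q^{N(m-1/2)}$.

Restrict $\nu$ to the multiples of a number $\nu_0$ with $q^{\nu_0}g_r=g_r$
for all $r$. The $g_r$ then define characters $\chi_r$ of $\F_Q^*$. By
orthogonality of characters, the average for $\epsilon=1$ in \eqref{snu} is the
sum of
\[
\prod_r\chi_r(u_rv_r)\,\psi(\mathrm{Tr}(u_r+v_r))
\]
over the $\F_Q$-points of the torus $\prod_ru_r=\prod_rv_r$. Up to sign, the
average for $\epsilon=-1$ is the corresponding sum on the form of this torus
that is twisted by $u\leftrightarrow v$. The multisets $\{\chi_r\}$ and
$\{\chi_r^{-1}\}$ are disjoint. The compactly supported cohomology of the
associated rank one sheaf is therefore concentrated in degree $2m-1$
\cite[Theorem~8.4.2]{kat}. Deligne's bound \cite{del} gives
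$s_\nu=O(q^{\nu(m-1/2)})$, whence $|\alpha_i|\le q^{m-1/2}$. In view of the
value of the product, equality holds for every $i$.

Complex conjugation sends $G(M)$ to $(-1)^{(q-1)\sigma(M)}G(-M)$. For
$M=\bg\pm\bx$ we have $\sigma(M)=2n\,\sigma(\bg)$, so the sign is $+1$ and
$\overline{S_n(\bg)}=S_n(-\bg)$. Now \eqref{trans} follows from
$\alpha_i\overline{\alpha}_i=q^{2m-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}
We evaluate a double sum in two ways. This is Gustafson's device
\cite{gus:gen}, in the form used in \cite{die}; Anderson's proof \cite{and}
rests on a similar idea.

Denote the left side of \eqref{sum1} by $J_{n,\delta}(g,\bg)$. For $n=1$ the
assertion is part of Theorem~\ref{thm2}, so let $n\ge2$. Choose $h\in\X$ with
$2h=g$. Then $(q-1)h\in\{0,\frac12\}$, and we put $\delta'=\delta+(q-1)h$
modulo one. Consider the finite sum
\[
\E_{n,\delta}\,\E_{n-1,\delta'}
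\bigl[\,G(\bg\pm\bx)\;G(\{h\pm x_j\pm y_k\})\,\bigr],
\]
in which the first average is over $\bx$ and the second over $\by$.

For fixed $\bx$, the multiset $\{h\pm x_j\}$ has $2n$ elements, type $\delta'$
and sum $ng\ne0$. Its pairwise sums are the elements of $g+D(\bx)$ together
with $n$ copies of $g$. Summing over $\by$ by means of \eqref{sum2} gives
\[
c_{n-1,\delta'}\,\frac{G(g)^n}{G(ng)}\;J_{n,\delta}(g,\bg).
\]
For fixed $\by$, the multiset $\bg\cup\{h\pm y_k\}$ has $2n+2$ elements, type
$\delta$ and sum $(n-1)g+\sigma(\bg)\neq0$. Its pairwise sums make up
$\Lambda^2\bg$, $(\bg+h)\pm\by$, $g+D(\by)$ and $n-1$ copies of $g$. Summing
first over $\bx$ therefore gives
\[
c_{n,\delta}\,
\frac{G(g)^{n-1}\,G(\Lambda^2\bg)}{G((n-1)g+\sigma(\bg))}\;
J_{n-1,\delta'}(g,\bg+h).
\]
We arrive at the recurrence
\begin{equation}\label{rec}
\frac{J_{n,\delta}(g,\bg)}{c_{n,\delta}}
=\frac{G(ng)\,G(\Lambda^2\bg)}{G(g)\,G((n-1)g+\sigma(\bg))}\;
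\frac{J_{n-1,\delta'}(g,\bg+h)}{c_{n-1,\delta'}} .
\end{equation}
The multiset $\bg+h$ is of type $\delta'$, and
\[
\Lambda^2(\bg+h)=g+\Lambda^2\bg,\qquad \sigma(\bg+h)=2g+\sigma(\bg).
\]
It thus satisfies \eqref{cond} with $n-1$ in place of $n$, and induction
proves \eqref{sum1}. When $\bg$ has three elements, the second evaluation
uses the case $m=2n+1$ of \eqref{sum2}, and the factors containing
$\sigma(\bg)$ do not appear.

\section{Proof of Theorem~\ref{thm2}}\label{sec5}
We construct an operator $\mathbf{F}$ on an $N$-dimensional space such that
$\tr\mathbf{F}^\nu=-s_\nu$, and then compute its determinant. The method is
that of Dwork \cite{dwo} and Boyarsky \cite{boy}, written in terms of the
summation variable. The space consists of the classical summands modulo
telescoping terms. Its contiguous relations are the $q=1$ case of those used
in \cite{aom-ito}.

\subsection{A $p$-adic gamma factor}
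Let $K=\mathbb{Q}_p(\pi)$. Suppose that $y,y'\in\Z_p$ and $py'-y=pc+e$, with
$c\in\Z$ and $0\le e<p$. Put
\[
\gamma(y,y')=\pi^e(-\pi)^c\,\Gamma_p(y)\,(y')_{-c}.
\]
We regard $\gamma(y,y')$ as defined in two cases: when $py'-y<p$, so that
$(y')_{-c}$ is a polynomial, and when $y\notin\Z$. In the second case it is
nonzero. The functional equation of $\Gamma_p$ gives
\begin{equation}\label{shift}
\gamma(y+1,y')=-\frac y\pi\,\gamma(y,y'),\qquad
\gamma(y,y')=-\frac{y'}\pi\,\gamma(y,y'+1)
\end{equation}
whenever the terms are defined. For $y\notin\Z$ one also has
\begin{equation}\label{refl}
\frac y{y'}\,\gamma(y,y')\,\gamma(-y,-y')=(-1)^{py'-y}\,p .
\end{equation}
Indeed, both sides change sign under $y\to y+1$, and for $y=py'$ the formula
says that $\Gamma_p(y)\Gamma_p(-y)=1$.

\begin{lemma}\label{lem1}
Let $y_{i,s}\in\Z_{(p)}$, where $0\le i\le\ell$ and $s$ runs through a finite
set. Suppose that no $y_{i,s}$ is a positive integer, that all
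$\gamma(y_{i,s},y_{i+1,s})$ are defined, and that the multisets
$\{y_{0,s}\}$ and $\{y_{\ell,s}\}$ coincide. If $M$ is their image in $\X$,
then
\[
\prod_s\prod_{i=0}^{\ell-1}\gamma(y_{i,s},y_{i+1,s})=G_{p^\ell}(M).
\]
\end{lemma}

\begin{proof}
Put $\kappa(y)=(-\pi)^{-k}(y)_k$ with $k=\langle y\rangle-y$. This is finite
and nonzero unless $y$ is a positive integer. By \eqref{shift},
\[
\gamma(y,y')=\frac{\kappa(y')}{\kappa(y)}\,
\gamma(\langle y\rangle,\langle y'\rangle)
=\frac{\kappa(y')}{\kappa(y)}\,
\pi^{p\langle y'\rangle-\langle y\rangle}\,\Gamma_p(\langle y\rangle).
\]
In the product the factors $\kappa$ cancel, and what remains is \eqref{GK}.
\end{proof}

\subsection{Transfer operators}
Let $\A\supset\B$ be the Banach algebras of series $\sum c_kx^k$ over $K$ with
$|c_k|_p\,\rho^k\to0$, for $\rho=p^{1/2}$ and $\rho=p^{3/4}$ respectively.
The superscripts $+$ and $-$ indicate the even and odd parts. Put
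\[
H=\mathrm{span}(x,x^3,\ldots,x^{2N-1}).
\]
For $a\in\Z_p^m$ define $\nabla_a:\A^+\to\A^-$ by
\[
\nabla_a\phi(x)=\phi(x+\tfrac12)\prod_r(a_r+x)-\phi(x-\tfrac12)\prod_r(a_r-x).
\]
If an element of $\A^-$ is thought of as multiplying
$\prod_r\Gamma(a_r+x)\Gamma(a_r-x)$, then the image of $\nabla_a$ consists of
telescoping terms. For even $m$ we shall always assume that
$\sigma(a)\in\Z_{(p)}\setminus\Z$.

A pair $a,a'\in\Z_p^m$ is called \emph{admissible} of type $\delta$ if all the
numbers $d_r=pa'_r-a_r$ lie in $\delta+\Z$ and are less than $p/2$. For
$j\in\delta+\Z$ with $|j|\le p/2$, put
\[
T_j\phi(x)=\phi(px-j)\prod_r
\gamma(a_r+px-j,\,a_r'+x)\,\gamma(a_r-px+j,\,a'_r-x).
\]
The factors are defined because $d_r\pm j<p$. For $k=\pm\delta$, let
$\tilde T_k$ be given by the same formula with $a_r+\frac12$ and
$a_r'+\frac12$ in place of $a_r$ and $a_r'$. It is defined because
$d_r+\frac{p-1}2\pm k<p$. We set
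\begin{equation}\label{UV}
U=U_{a,a'}=\frac12\sum_{k=\pm\delta}\ \sum_{l\in\Z,\ |l|<p/2}T_{k+l},\qquad
V=\frac12\sum_{k=\pm\delta}\tilde T_k ,
\end{equation}
where the sums over $k$ have two equal terms if $\delta=0$. The reflection
$\iota:x\mapsto-x$ conjugates $T_j$ into $T_{-j}$, so it commutes with $U$ and
$V$. The following facts are proved in the appendix.

\begin{lemma}\label{lem2}
{\rm(i)} $T_j$ and $\tilde T_k$ are compact operators from $\A$ to $\B$. For
fixed $d_1,\ldots,d_m$ they depend continuously on $a'$.

{\rm(ii)} Let $w\in\B$, $\lambda\in p\Z_p$ and $j\in\Z_p$. The operator
$\phi\mapsto w(x)\phi(\lambda x-j)$ on $\A$ has trace $w(x_*)/(1-\lambda)$,
where $x_*=\lambda x_*-j$.

{\rm(iii)} There are a bounded projection $P_a:\A^-\to H$ and a bounded map
$I_a:\B^-\to\A^+$ such that
\[
P_a\nabla_a=0,\qquad \nabla_aI_a+P_a=1\ \text{ on }\B^-,\qquad
I_a\nabla_a=1\ \text{ on }\B^+.
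\]
For fixed $\sigma(a)$, the projection $P_a$ depends continuously on $a$.
\end{lemma}

We claim that
\begin{equation}\label{chain}
U\nabla_a=\nabla_{a'}V .
\end{equation}
To see this, put
\[
\Psi(X)=(-\pi)^m\phi(X)\prod_r
\gamma(a_r+\tfrac12+X,\,a'_r+x)\,\gamma(a_r+\tfrac12-X,\,a'_r-x).
\]
The first relation in \eqref{shift} gives
$T_j\nabla_a\phi=\Psi(px-j+\frac12)-\Psi(px-j-\frac12)$. The sum over $j=k+l$
telescopes to $\Psi(px-k+\frac p2)-\Psi(px-k-\frac p2)$. By the second
relation in \eqref{shift},
\[
\Psi\bigl(p(x\pm\tfrac12)-k\bigr)
=(\tilde T_k\phi)(x\pm\tfrac12)\prod_r(a'_r\pm x),
\]
and \eqref{chain} follows.

Define $F_{a,a'}=P_{a'}U|_H$. By \eqref{chain} and Lemma~\ref{lem2}(iii), we
have $P_{a'}U=F_{a,a'}P_a$ on $\B^-$, and hence on $\A^-$ by density.

\subsection{The trace}
Represent $\bg$ by a vector $a^{(0)}\in(-1,0]^m$ with entries in $\Z_{(p)}$.
Define further such vectors by
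\[
pa_r^{(i+1)}\equiv a_r^{(i)}+\delta_i\pmod{\Z},
\]
where $\delta_i=\delta$ if $f$ divides $i$ and $\delta_i=0$ otherwise. The
pair $a^{(i)},a^{(i+1)}$ is admissible of type $\delta_i$, since $d_r<1$. For
even $m$, none of the sums $\sigma(a^{(i)})$ is an integer. As
$q\bg=\bg+\delta$, the vector $a^{(f)}$ is a permutation of $a=a^{(0)}$.

Let $\mathbf{U}$, $\mathbf{V}$ and $\mathbf{F}$ be the composites of the
operators $U$, $V$ and $F$ for the first $f$ steps. Our constructions are
symmetric in the index $r$. The powers $\mathbf{U}^\nu$, $\mathbf{V}^\nu$ and
$\mathbf{F}^\nu$ are therefore the composites for the first $\ell=f\nu$ steps.
Moreover $\mathbf{U}\nabla_a=\nabla_a\mathbf{V}$ and
$P_a\mathbf{U}=\mathbf{F}P_a$. The trace of the product of a compact and a
bounded operator does not depend on their order \cite{ser}. So
Lemma~\ref{lem2}(iii) gives
\begin{equation}\label{lef}
\begin{split}
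\tr(\mathbf{U}^\nu|\A^-)
&=\tr(P_a\mathbf{U}^\nu)+\tr(I_a\mathbf{U}^\nu\nabla_a)\\
&=\tr\mathbf{F}^\nu+\tr(\mathbf{V}^\nu|\A^+).
\end{split}
\end{equation}

Put $Q=p^\ell$ and expand both powers by means of \eqref{UV}. Each becomes a
mean over the same choices $k_i=\pm\delta_i$, $0\le i<\ell$. Fix one choice
and let $k=\sum_ip^ik_i$, so that $k\equiv\nu\delta$ modulo $\Z$. The
corresponding terms of $\mathbf{U}^\nu$ have the form
\[
\phi\mapsto\phi(x_0)\prod_{i,r,\pm}
\gamma\bigl(a_r^{(i)}\pm x_i,\ a_r^{(i+1)}\pm x_{i+1}\bigr),
\qquad x_\ell=x,\quad x_i=px_{i+1}-j_i ,
\]
with $j_i=k_i+l_i$. Here $x_0=Qx-k-l$, and $l=\sum_ip^il_i$ runs once through
the integers with $|l|<Q/2$.

We compute the trace of such a term, composed with $\iota$ when $\epsilon=-1$
and taken as it stands when $\epsilon=1$. The fixed point in
Lemma~\ref{lem2}(ii) is given by $x_0=\epsilon x_\ell$, that is,
$x=(k+l)/(Q-\epsilon)$. There the $x_i$ are rational numbers. In the real
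absolute value they satisfy $|x_{i+1}|\le(|x_i|+p/2)/p$ and $|x_0|=|x_\ell|$.
Hence $|x_i|\le p/(2p-2)\le\frac34$ for all $i$. Since $a_r^{(i)}\le0$,
Lemma~\ref{lem1} applies. The trace is thus $v(x)/(1-\epsilon Q)$, where
\[
v(x)=G_Q(\bg\pm x).
\]
In $\mathbf{V}^\nu$ only $l=0$ occurs, and the parameters are shifted by
$\frac12$. Now $|x_i|\le1/(2p-2)\le\frac14$, so Lemma~\ref{lem1} applies again
and the trace is $v(x+\frac12)/(1-\epsilon Q)$.

On inserting the projections $\frac12(1\mp\iota)$ in \eqref{lef}, we find
that $\tr\mathbf{F}^\nu$ is the mean over $k$ of
\[
-\frac12\sum_{\epsilon=\pm1}\frac1{Q-\epsilon}
\Biggl[\ \sum_{|l|<Q/2}v\Bigl(\frac{k+l}{Q-\epsilon}\Bigr)
-\epsilon\,v\Bigl(\frac k{Q-\epsilon}+\frac12\Bigr)\Biggr].
\]
For $\epsilon=1$, the values $l=\pm\frac{Q-1}2$ give the same point of $\X$,
and the last term removes the repetition. For $\epsilon=-1$, the last term
supplies the missing value $l=\frac{Q+1}2$. In both cases the bracket is the
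sum of $v$ over all solutions of $Qx+\nu\delta=\epsilon x$. Hence
$\tr\mathbf{F}^\nu=-s_\nu$, and \eqref{gen} becomes
\begin{equation}\label{Ldet}
L(z)=\det(1-z\mathbf{F}).
\end{equation}
It follows that $S_n(\bg)=0$ for $n>N$, and that
$S_N(\bg)=(-1)^N\det\mathbf{F}$.

\subsection{The determinant}
We may assume that $N\ge1$. In this subsection, all factors involving $\sigma$
are to be omitted when $m$ is odd. Put
\[
R(a,a')=\frac{\prod_{r<s}\gamma(a_r+a_s,\,a'_r+a'_s)}
             {\gamma(\sigma(a),\sigma(a'))} .
\]
We shall prove that, for every admissible pair of type $\delta$,
\begin{equation}\label{det}
\det F_{a,a'}=(-1)^{\delta N(N+1)}\,p^{N^2}R(a,a').
\end{equation}
This suffices. Multiply \eqref{det} over the first $f$ steps, and apply
Lemma~\ref{lem1} to the numbers $a_r^{(i)}+a_s^{(i)}\le0$ and to the numbers
$\sigma(a^{(i)})\notin\Z$. The result is
\[
\det\mathbf{F}=(-1)^{\delta N(N+1)}q^{N^2}\,
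G(\Lambda^2\bg)/G(\sigma(\bg)),
\]
which together with \eqref{Ldet} gives \eqref{sum2}.

\smallskip
\emph{Contiguous relations.} Let $\mu_b$ denote multiplication by $b^2-x^2$,
and let $e_r$ be the $r$-th unit vector. One checks directly that
$\mu_{a_r}\nabla_{a+e_r}=\nabla_a\,\mu_{a_r+1/2}$. Consequently
$P_a\mu_{a_r}=M_r(a)P_{a+e_r}$, where $M_r(a)=P_a\mu_{a_r}|_H$.

Write $\nabla_a1=2x\,Y(x^2)$. The polynomial $Y$ has degree $N$, with leading
coefficient $\sigma(a)$ for even $m$ and $1$ for odd $m$. It satisfies
$Y(a_r^2)=\prod_{s\ne r}(a_r+a_s)$. The map $M_r(a)$ is multiplication by
$a_r^2-u$ in $K[u]/(Y)$, so
\[
\det M_r(a)=\frac1{\sigma(a)}\prod_{s\neq r}(a_r+a_s).
\]
By \eqref{shift} we have
\[
U_{a+e_r,a'}=\pi^{-2}U_{a,a'}\,\mu_{a_r},\qquad
U_{a,a'}=\pi^{-2}\mu_{a'_r}U_{a,a'+e_r},
\]
whenever the pairs involved are admissible. Therefore
\begin{align*}
\det F_{a+e_r,a'}&=\pi^{-2N}\det M_r(a)\,\det F_{a,a'},\\
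\det F_{a,a'}&=\pi^{-2N}\det M_r(a')\,\det F_{a,a'+e_r}.
\end{align*}
By \eqref{shift}, the function $R$ satisfies the same two relations.

Call $a'$ generic if no sum $a'_r+a'_s$ with $r<s$ is an integer. Raising an
entry of $a$ by one, or lowering an entry of $a'$ by one, preserves
admissibility. Two admissible pairs that are congruent modulo integers can be
brought to a common pair by such moves. For generic $a'$, the ratio
$\det F_{a,a'}/R(a,a')$ thus depends only on $\delta$ and on the class of
$a'$ modulo $\Z^m$.

\smallskip
\emph{Continuity.} Fix $d_1,\ldots,d_m$, and let $a'$ vary in a hyperplane
$Z\subset\Z_p^m$ on which $\sigma(a')$ is constant. Both $R$ and $\det F$ are
continuous on $Z$, the latter by Lemma~\ref{lem2}. Since $m\ge3$, the
hyperplane contains a generic point. The integer translates of that point
which lie in $Z$ are dense in $Z$. Hence $\det F=C\,R$ on all of $Z$, with a
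constant $C$ that does not depend on the $d_r$. It remains to evaluate $C$ at
one point of $Z$ at which $R\neq0$.

\smallskip
\emph{A terminating point.} For $1\le i\le N$ take
\[
a'_{2i-1}=-a'_{2i}=b_i',\qquad a_{2i-1}=-a_{2i}=b_i,\qquad pb_i'-b_i=\delta .
\]
For $r>2N$ take $d_r=\delta$, and choose $a'_r$ so that $a'\in Z$. The $b'_i$
are chosen so that none of the numbers $2b_i'$, $b_i'\pm b_k'$ ($i<k$) and
$a'_r\pm b_i'$ ($r>2N$) is an integer. Then $R\ne0$.

Evaluation at $b_i$ annihilates the image of $\nabla_a$, and evaluation at
$b_i'$ annihilates that of $\nabla_{a'}$. The value $T_j\phi(b_i')$ contains
the factor $\gamma(\delta-j,0)\,\gamma(j-\delta,0)$. This vanishes for
$j\neq\delta$, because $\gamma(k,0)=0$ for $k\ge1$ by \eqref{shift}. The
operator $T_\delta$ has coefficient one in $U$. So for $\phi\in H$
\[
(F\phi)(b_i')=w_i\,\phi(b_i),\qquad
w_i=\prod_{r=1}^m\gamma(a_r+b_i,\,a_r'+b_i')\,\gamma(a_r-b_i,\,a_r'-b_i').
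\]
Let $\alpha$ run through the $N^2$ positive roots of $C_N$, so that
$\alpha(b)$ runs through the $2b_i$ and the $b_i\pm b_k$ with $i<k$. The
Vandermonde determinant gives
\[
\det F=\prod_iw_i\ \prod_\alpha\frac{\alpha(b)}{\alpha(b')} .
\]
We compare $\prod_iw_i$ with $R$. One has $\gamma(0,0)=1$. For even $m$, the
factor of $R$ belonging to the last two parameters cancels the denominator.
The factors with arguments $a_r\pm b_i$, $r>2N$, occur once in each
expression. Those with arguments $\pm b_i\pm b_k$ occur twice in $\prod_iw_i$
and once in $R$. Those with arguments $\pm2b_i$ occur once, in $\prod_iw_i$
only. By \eqref{refl} we conclude that
\begin{align*}
C&=\prod_\alpha\frac{\alpha(b)}{\alpha(b')}\,
\gamma(\alpha(b),\alpha(b'))\,\gamma(-\alpha(b),-\alpha(b'))\\
&=\prod_\alpha(-1)^{\alpha(\delta,\ldots,\delta)}\,p
=(-1)^{\delta N(N+1)}p^{N^2}.
\end{align*}
This proves \eqref{det}, and with it Theorem~\ref{thm2}.

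\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Proof of the $p$-adic convergence statements}
Here we prove Lemma~\ref{lem2}. For compact operators on $p$-adic Banach
spaces and their traces we refer to \cite{ser}.

(i) We first show that, for $u,v\in\Z_p$, the function
\begin{equation}\label{ratio}
x\mapsto\Gamma_p(u+px)/\Gamma_p(v+px),\qquad x\in\Z_p,
\end{equation}
is given by a series in $\Z_p[[px]]$ that depends continuously on $(u,v)$ as an
element of $\B$. If $u-v$ is a nonnegative integer, then \eqref{ratio} is a
product of factors $-1$ and $-(v+i+px)$. Such pairs $(u,v)$ are dense. The set
$\Z_p[[px]]$ is compact in $\B$, and its elements are determined by their
values on $\Z_p$. When $(u_k,v_k)\to(u,v)$, every convergent subsequence of
the corresponding series therefore has the same limit, by the continuity of
$\Gamma_p$. This limit represents \eqref{ratio}, which proves both the
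existence and the continuity of the series.

By the reflection formula for $\Gamma_p$, the multiplier in $T_j$ is a
polynomial times a product of functions \eqref{ratio}. It thus lies in $\B$,
and for fixed $d_r$ it is continuous in $a'$. The powers $(px-j)^k$ have norm
at most one in $\B$, whereas the norm of $x^k$ in $\A$ tends to infinity. So
$T_j:\A\to\B$ is compact. The same argument applies to $\tilde T_k$.

(ii) The point $x_*$ lies in $\Z_p$, so the powers $(x-x_*)^k$ form an
orthogonal basis of $\A$. In this basis the operator is triangular, with
diagonal entries $\lambda^kw(x_*)$.

(iii) Up to odd terms of lower degree with coefficients in $\Z_p$, one has
\[
\nabla_ax^{2k}=
\begin{cases}
2\,(k+\sigma(a))\,x^{2k+2N+1}+\cdots&\text{for } m=2N+2,\\
2\,x^{2k+2N+1}+\cdots&\text{for } m=2N+1.
\end{cases}
\]
Every odd polynomial $\phi$ can therefore be written uniquely as
$\nabla_aI_a\phi+P_a\phi$, with $I_a\phi$ an even polynomial and
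$P_a\phi\in H$. This defines $I_a$ and $P_a$ on polynomials, where the three
identities are clear. They extend by density once the two maps are known to be
bounded.

Let $m$ be even and write $\sigma=\sigma(a)$. Solving the triangular system
shows that the coefficient of $x^{2l}$ in $I_ax^{2k+2N+1}$ has absolute value
at most $\prod_{i=l}^k|i+\sigma|_p^{-1}$. The bound for $l=0$ also applies to
the coefficients of $P_ax^{2k+2N+1}$. At most $(k-l)p^{-s}+1$ of the numbers
$i+\sigma$, $l\le i\le k$, are divisible by $p^s$. As $\sigma$ is rational and
not an integer, none of them is divisible by $p^s$ once $p^s>C_\sigma(k+1)$,
for a suitable constant $C_\sigma\ge1$. Hence
\begin{equation}\label{est}
\prod_{i=l}^k|i+\sigma|_p^{-1}\le C_\sigma(k+1)\,p^{(k-l)/(p-1)}
\le C_\sigma(k+1)\,p^{(k-l)/2}.
\end{equation}
For odd $m$ there are no denominators, and the same bounds hold trivially.
In the norm of $\A$ we obtain
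\[
\|I_ax^{2k+2N+1}\|=O\bigl((k+1)p^{k}\bigr),\qquad
\|P_ax^{2k+2N+1}\|=O\bigl((k+1)p^{k/2}\bigr).
\]
The norm of $x^{2k+2N+1}$ is a constant multiple of $p^{3k/2}$ in $\B$, and of
$p^k$ in $\A$. So $I_a$ is bounded on $\B^-$, and $P_a$ is bounded on $\A^-$.
For fixed $\sigma$ the estimates are uniform in $a$, and each
$P_ax^{2k+2N+1}$ is a polynomial in $a$. This gives the continuity of $P_a$.

\begin{thebibliography}{99}

\bibitem{and} G. W. Anderson, \emph{The evaluation of Selberg character sums},
C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990), 469--472.

\bibitem{aom-ito} K. Aomoto and M. Ito, \emph{A determinant formula for a
holonomic $q$-difference system associated with Jackson integrals of type
$BC_n$}, Adv. Math. \textbf{221} (2009), 1069--1114.

\bibitem{boy} M. Boyarsky, \emph{$p$-adic gamma functions and Dwork
cohomology}, Trans. Amer. Math. Soc. \textbf{257} (1980), 359--369.

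\bibitem{bra-kaz} A. Braverman and D. Kazhdan, \emph{$\gamma$-sheaves on
reductive groups}, Studies in memory of Issai Schur, Progr. Math. 210,
Birkh\"auser, 2003, pp. 27--47.

\bibitem{car} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes
and complex characters}, Wiley, 1985.

\bibitem{del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES
\textbf{52} (1980), 137--252.

\bibitem{den-loe} J. Denef and F. Loeser, \emph{Character sums associated to
finite Coxeter groups}, Trans. Amer. Math. Soc. \textbf{350} (1998),
5047--5066.

\bibitem{der-man} S. \'E. Derkachov and A. N. Manashov, \emph{On complex
gamma-function integrals}, SIGMA \textbf{16} (2020), 003.

\bibitem{die} J. F. van Diejen, \emph{On certain multiple Bailey, Rogers and
Dougall type summation formulas}, Publ. Res. Inst. Math. Sci. \textbf{33}
(1997), 483--508.

\bibitem{dwo} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math.
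\textbf{105} (1983), 115--156.

\bibitem{eva:id} R. J. Evans, \emph{Identities for products of Gauss sums over
finite fields}, Enseign. Math. \textbf{27} (1981), 197--209.

\bibitem{eva:sel} R. J. Evans, \emph{The evaluation of Selberg character sums},
Enseign. Math. \textbf{37} (1991), 235--248.

\bibitem{gre} J. Greene, \emph{Hypergeometric functions over finite fields},
Trans. Amer. Math. Soc. \textbf{301} (1987), 77--101.

\bibitem{gro-kob} B. H. Gross and N. Koblitz, \emph{Gauss sums and the $p$-adic
$\Gamma$-function}, Ann. of Math. \textbf{109} (1979), 569--581.

\bibitem{gus:mac} R. A. Gustafson, \emph{The Macdonald identities for affine
root systems of classical type and hypergeometric series very-well-poised on
semisimple Lie algebras}, Ramanujan International Symposium on Analysis (Pune,
1987), Macmillan of India, 1989, pp. 185--224.

\bibitem{gus:gen} R. A. Gustafson, \emph{A generalization of Selberg's beta
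integral}, Bull. Amer. Math. Soc. \textbf{22} (1990), 97--105.

\bibitem{hel} A. Helversen-Pasotto, \emph{L'identit\'e de Barnes pour les corps
finis}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 297--300.

\bibitem{kat} N. M. Katz, \emph{Exponential sums and differential equations},
Ann. of Math. Stud. 124, Princeton University Press, 1990.

\bibitem{li-sot} W.-C. W. Li and J. Soto-Andrade, \emph{Barnes' identities and
representations of $GL(2)$. I. Finite field case}, J. Reine Angew. Math.
\textbf{344} (1983), 171--179.

\bibitem{mcc} D. McCarthy, \emph{Transformations of well-poised hypergeometric
functions over finite fields}, Finite Fields Appl. \textbf{18} (2012),
1133--1147.

\bibitem{rai} E. M. Rains, \emph{Transformations of elliptic hypergeometric
integrals}, Ann. of Math. \textbf{171} (2010), 169--243.

\bibitem{ser} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des
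espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

\end{thebibliography}

\end{document}
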